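# A short proof of the Kholmatov–Piovano existence theorem for stress-driven rearrangement instabilities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kholmatov and Piovano proved that their planar energy for a stressed crystal on a substrate has volume-constrained minimizers among crystals with at most $m$ boundary components. They also proved that the minima converge to the unrestricted infimum as $m\to\infty$. We give a short proof of both statements. Existence follows from a parity count on lines, and convergence from affine interpolation on a randomly translated Whitney triangulation. No compactness, semicontinuity or density theorem for $GSBD$ is used. The proof also removes the original restriction on the volume.

## 1. Introduction

### The model

Let $\Omega\neq\emptyset$ (the container) and $S$ (the substrate, possibly empty) be disjoint bounded Lipschitz open subsets of $\mathbb R^2$. Put $\Sigma=\partial\Omega\cap\partial S$. We write $\nu$ for the approximate unit normal of a rectifiable set and $e(u)$ for the symmetric gradient. The hypotheses are those of [KP1].

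* **(H1)** $\varphi\in C(\overline\Omega\times\mathbb R^2)$, each $\varphi(x,\cdot)$ is a norm, and $c_1|\xi|\le\varphi(x,\xi)\le c_2|\xi|$ with $c_1>0$.
* **(H2)** $\beta\in L^\infty(\Sigma)$ and $|\beta(x)|\le\varphi(x,\nu)$ a.e. on $\Sigma$.
* **(H3)** $W(x,M)=\mathbb C(x)M:M$, where $\mathbb C\in L^\infty(\Omega\cup S)$ is uniformly positive definite on symmetric matrices.

The mismatch strain is $E_0=e(u_0)$ in $\Omega$ and $E_0=0$ in $S$, where $u_0\in H^1(\Omega;\mathbb R^2)$ is fixed.

The class $\mathcal C$ consists of the pairs $(A,u)$ such that $A\subset\overline\Omega$, the boundary $\partial A$ is rectifiable with $\mathcal H^1(\partial A)<\infty$, and
$$u\in GSBD^2(\operatorname{Int}(A\cup S\cup\Sigma))\cap H^1_{\rm loc}(\operatorname{Int}A\cup S;\mathbb R^2).$$
In the subclass $\mathcal C_m$, the set $\partial A$ has at most $m$ connected components. The energy is $\mathcal F=\mathcal W+\mathcal S$, where
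$$\mathcal W(A,u)=\int_{A\cup S}W(x,e(u)-E_0)\,dx$$
and, with $\varphi=\varphi(x,\nu)$ and integration against $\mathcal H^1$,
$$\mathcal S(A,u)=\int_{\Omega\cap\partial^*A}\varphi+\int_{\Omega\cap\partial A\cap(A^{(0)}\cup A^{(1)})}2\varphi+\int_{\Sigma\cap\partial A\cap A^{(0)}}(\varphi+\beta)+\int_{\Sigma\cap\partial^*A\setminus J_u}\beta+\int_{J_u}\varphi .$$
Here $\partial^*A$ is the reduced boundary and $A^{(t)}$ is the set of points of density $t$. The delamination set $J_u$ consists of the points of $\Sigma\cap\partial^*A$ where the traces of $u$ from the crystal and from the substrate differ. Given a volume $\mathtt v$, put $\mathcal F^\lambda=\mathcal F+\lambda\,\big||A|-\mathtt v\big|$.

**Theorem 1.** *Assume (H1)–(H3). Let $0<\mathtt v\le|\Omega|$ and $\lambda>0$.*

**(a)** *For every $m\ge1$, $\mathcal F$ attains its minimum on $\{(A,u)\in\mathcal C_m:|A|=\mathtt v\}$ whenever this class is nonempty, and $\mathcal F^\lambda$ attains its minimum on $\mathcal C_m$.*

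**(b)** *We have*
$$\inf_{\mathcal C,\ |A|=\mathtt v}\mathcal F=\lim_{m\to\infty}\ \min_{\mathcal C_m,\ |A|=\mathtt v}\mathcal F,\qquad \inf_{\mathcal C}\mathcal F^\lambda=\lim_{m\to\infty}\min_{\mathcal C_m}\mathcal F^\lambda .$$

**(c)** *If $\mathtt v<|\Omega|$, then $\inf_{\mathcal C}\mathcal F^\lambda\to\inf_{\mathcal C,\,|A|=\mathtt v}\mathcal F$ as $\lambda\to\infty$.*

Nonemptiness in (a) is tacit in [KP1]. It holds for all $m$ if $\Omega$ is connected, and in general once $m$ is at least the number of components of $\Omega$ (see §2.2).

### Previous results

The volume-constrained statements in (a) and (b), assuming $\mathtt v<|\Omega|$ or $S=\emptyset$, are the Main Theorem of Kholmatov and Piovano [KP1]. Their Theorem 2.6 also gives existence for $\mathcal F^\lambda$. Earlier existence results for films and cavities assumed graphs or star-shaped voids [FFLM1, FFLM2].

I know of no proof of the Main Theorem other than the original one. The sequel [KP2] obtains minimizers in $\mathcal C$ and uses that theorem as an input. The papers [CF, KP3] treat weak formulations in higher dimensions through $GSBD$ compactness, without the constraint that defines $\mathcal C_m$.

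### What is new

The main contribution is the proof.

| Step | In [KP1] | Here |
|---|---|---|
| Compactness | The sequence is modified by cutting necks, excising material along $\Sigma$ and restoring the volume | The sets are not modified |
| Lower bound | Seven density estimates, with blow-ups and an anisotropic extension of [CC2] | One parity count on lines |
| $m\to\infty$ | The $GSBD$ density theorem [CC1] and exact penalization | One interpolation, which preserves all traces on a fixed set of curves |

The case $\mathtt v=|\Omega|$, $S\ne\emptyset$, excluded from the Main Theorem of [KP1], needs no extra work.

Theorem 2.6 of [KP1] contains one more assertion, which is not part of their Main Theorem: that the limit in (c) is reached at a finite $\lambda$. Section 5 shows that this is false under (H1)–(H3). Part (c) replaces it.

Several ingredients are borrowed. Semicontinuity by slicing is classical; see [BCD], and [BCS] for the double counting of collapsed voids. Diverging displacements and piecewise rigid motions are treated in [CC2, CC3]. Interpolation on randomly translated grids comes from [C]. Meshes that refine towards a boundary are used in [CFI, CCI, FLS].

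## 2. Preliminaries

### 2.1. Standard tools

We use the theorems of Korn, Rellich and Blaschke, and basic facts on rectifiable sets and sets of finite perimeter [AFP]. A *continuum* is a compact connected set. A Hausdorff limit of continua of bounded length is a continuum of finite length (Gołąb), and such a continuum is rectifiable [F, Chapter 3].

Let $M$ be rectifiable with finite length and let $\xi$ be a unit vector. Integrating over the lines $\ell$ parallel to $\xi$, the area formula gives
$$\int\sum_{x\in\ell\cap M}f(x)\,d\ell=\int_M f\,|\nu\cdot\xi|\,d\mathcal H^1\qquad(f\ge0\text{ Borel}).\tag{1}$$
In particular, almost every such line meets $M$ transversally in finitely many points, and avoids any given $\mathcal H^1$-null set.

Apart from its definition, the only fact we use about $GSBD$ is the existence of traces.

**Traces** [DM, Theorem 5.2]. *Let $w\in GSBD(\mathbb R^2)$. At $\mathcal H^1$-a.e. $x\in M$, $w$ has finite approximate limits $w^\pm(x)$ in the half-planes $\{z:\pm(z-x)\cdot\nu(x)>0\}$. For every $\xi$ and almost every line $\ell$ parallel to $\xi$, the one-sided limits of $w\cdot\xi$ along $\ell$ at each $x\in\ell\cap M$ are the corresponding values $w^\pm(x)\cdot\xi$.*

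The theorem is stated in [DM] for $C^1$ curves. Countably many of these cover $M$ up to a null set.

### 2.2. Configurations as triples

The energy depends only on $U=\operatorname{Int}A$, $K=\partial A$ and $u$. These satisfy:

* $K\subset\overline\Omega$ is compact and rectifiable, with finite length;
* $U\subset\Omega\setminus K$ is open and $\partial U\subset K$;
* $u\in H^1_{\rm loc}(U\cup S;\mathbb R^2)$ and $e(u)\in L^2(U\cup S)$.

Conversely, every such triple $(U,K,u)$ comes from an element of $\mathcal C$. Indeed, $A=U\cup(K\setminus\overline U)$ has interior $U$ and boundary $K$. Extend $u$ and $e(u)$ by zero outside $U\cup S$. Almost every line parallel to $\xi$ is cut by $K\cup\partial S$ into finitely many intervals. On each of them, $u\cdot\xi$ is $H^1$ with derivative $e(u)\xi\cdot\xi$. By (1), the slicing definition of $GSBD(\mathbb R^2)$ in [DM, Section 4] holds with the finite measure $|e(u)|\,dx+\mathcal H^1|_{K\cup\partial S}$.

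We therefore work with triples. Note that $|A|=|U|$.

For an example with volume $\mathtt v$, choose $t$ with $|\Omega\cap\{x_1<t\}|=\mathtt v$. Let $K$ consist of $\partial\Omega$, of $\Omega\cap\{x_1=t\}$, and of finitely many rectifiable arcs in $\overline\Omega$ joining the boundary curves of each component of $\Omega$. Take $U=(\Omega\cap\{x_1<t\})\setminus K$ and $u=0$. This proves the nonemptiness claimed after Theorem 1.

The trace theorem applies to $u$. It also applies to $\chi=\chi_U$, by considering $\chi_U\xi$. At almost every point of $\Sigma$, the sets $\Omega$ and $S$ lie on opposite sides, and we let $+$ denote the side of $\Omega$. Put $b=\beta/\varphi(x,\nu)\in[-1,1]$ on $\Sigma$. Define a weight $\theta$, up to an $\mathcal H^1$-null set, as follows.

| Position of $x$ | Condition | Name | $\theta(x)$ |
|---|---|---|---|
| $K\cap\Omega$ | $\chi^+\ne\chi^-$ | free boundary | $1$ |
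| $K\cap\Omega$ | $\chi^+=\chi^-$ | crack or filament | $2$ |
| $K\cap\Sigma$ | $\chi^+=0$ | wet | $1+b$ |
| $K\cap\Sigma$ | $\chi^+=1,\ u^+=u^-$ | bonded | $b$ |
| $K\cap\Sigma$ | $\chi^+=1,\ u^+\ne u^-$ | detached | $1$ |

Set $\theta=0$ elsewhere. Points of $\Sigma\setminus K$ are called *bare*; there $\chi^+=0$. Up to null sets, $\partial^*A$ is the part of $K$ where $\chi^+\ne\chi^-$. Hence
$$\mathcal S=\int\theta(x)\,\varphi(x,\nu)\,d\mathcal H^1,\qquad \theta\le2,\qquad\vartheta:=\theta+\chi_\Sigma\ge0.\tag{2}$$
In particular, $\mathcal F$ is bounded below.

### 2.3. Two lemmas on continua

**Lemma 2.** *Let $K$ be compact, with at most $m$ components and length at most $L$. Let $X$ be compact, $r>0$, and $X_r=\{\operatorname{dist}(\cdot,X)\le r\}$. Then $K\cap X$ is covered by at most $m+L/r$ continua contained in $K\cap X_r$.*

*Proof.* Take the components of $K\cap X_r$ that meet $X$. Recall that each component of a proper closed subset of a continuum meets the relative boundary of that subset. So each of our components either is a component of $K$ or reaches distance $r$ from $X$. In the second case its length is at least $r$. ∎

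**Lemma 3.** *Let $K_k\to K$ in the Hausdorff metric, where each $K_k$ is as in Lemma 2. There is a subsequence such that, for every $\xi$ and all but countably many lines $\ell$ parallel to $\xi$,*
$$\operatorname{dist}(x,K_k\cap\ell)\to0\qquad\text{for every }x\in K\cap\ell.$$

*Proof.* Let $B$ be an open disc with rational centre and radius, and let $2B$ be the closed concentric disc of twice the radius. By Lemma 2, $K_k\cap B$ is covered by a bounded number of continua $C_k^{B,j}\subset K_k\cap2B$. Along a diagonal subsequence, for every $B$ their number is eventually constant and $C_k^{B,j}\to C^{B,j}$. The limits $C^{B,j}$ cover $K\cap B$.

Discard the supporting lines parallel to $\xi$ of these countably many limits. Let $\ell$ be a remaining line and let $x\in K\cap\ell\cap B$. Then $x$ lies in some $C^{B,j}$, which has points strictly on both sides of $\ell$. For large $k$ so does $C_k^{B,j}$. Being connected, it meets $\ell$, and it does so inside $2B$. Since $B$ can be arbitrarily small, the lemma follows. ∎

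## 3. Existence

**Proposition 4.** *Let $(U_k,K_k,u_k)\in\mathcal C_m$ have bounded energy. There is $(U,K,u)\in\mathcal C_m$ such that, along a subsequence,*
$$|U_k|\to|U|,\qquad \mathcal F(U,K,u)\le\liminf_k\mathcal F(U_k,K_k,u_k).$$

Applied to minimizing sequences, this proves Theorem 1(a).

*Proof.* By (H1)–(H3), both $\mathcal H^1(K_k)$ and $\|e(u_k)\|_{L^2}$ are bounded. We pass to subsequences without relabelling.

**Step 1: the sets.** By the theorems of Blaschke and Gołąb, $K_k\to K$, where $K$ is rectifiable, has finite length and has at most $m$ components. (If the $K_k$ are empty, take $K=\emptyset$.) We may assume the conclusion of Lemma 3.

Choose a point in each component of $\mathbb R^2\setminus K$. We may assume that $\chi_{U_k}$ is eventually constant at each chosen point. Let $U$ be the union of the components for which this constant is $1$.

A continuum disjoint from $K$ is eventually disjoint from $K_k\supset\partial U_k$, and then $\chi_{U_k}$ is constant on it. Hence, for each compact $X\subset\mathbb R^2\setminus K$,
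$$X\cap K_k=\emptyset\quad\text{and}\quad\chi_{U_k}=\chi_U\text{ on }X\qquad\text{for large }k.\tag{3}$$
Thus $U\subset\Omega\setminus K$ and $\partial U\subset K$. Since $|K|=0$, we also get $|U_k|\to|U|$.

**Step 2: the displacement.** For each component $V$ of $U\cup S$, fix a disc $B\Subset V$. Let $a_k^V$ be the $L^2(B)$-projection of $u_k$ onto the infinitesimal rigid motions. By (3) and Korn's inequality on connected Lipschitz sets exhausting $V$, the sequence $u_k-a_k^V$ is bounded in $H^1_{\rm loc}(V)$.

By a diagonal argument, each pair $V,V'$ satisfies one of the following:

* $a_k^V-a_k^{V'}$ is bounded, in which case we write $V\sim V'$;
* its norm tends to infinity, and after normalization it converges to a nonzero rigid motion $a^{V,V'}$.

The relation $\sim$ is an equivalence relation. Changing each $a_k^V$ by a bounded sequence, we arrange that $a_k^V=a_k^{V'}$ whenever $V\sim V'$. Along a further subsequence, define $u$ by
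$$u_k-a_k^V\to u\quad\text{weakly in }H^1_{\rm loc}(V)\text{ and a.e. in }V.\tag{4}$$
Then $e(u_k)\rightharpoonup e(u)$ in $L^2_{\rm loc}(U\cup S)$. Since $W(x,\cdot)$ is convex and nonnegative,
$$\mathcal W(U,u)\le\liminf_k\mathcal W(U_k,u_k).$$
In particular $(U,K,u)\in\mathcal C_m$. It remains to treat $\mathcal S$.

**Step 3: counting on a line.** Call a unit vector $\xi$ *good* if

* $a^{V,V'}\cdot\xi\not\equiv0$ whenever $V\not\sim V'$, and
* $(u^+-u^-)\cdot\xi\ne0$ at $\mathcal H^1$-a.e. point of $J_u$.

All but countably many $\xi$ are good. For the second condition, note that the subsets of $J_u$ on which it fails are disjoint for nonparallel directions.

Fix a good $\xi$. If $a$ is a rigid motion, then $a\cdot\xi$ is affine and is constant on each line parallel to $\xi$. So almost every such line $\ell$ has the following properties.

1. The slicing and trace statements of §2 hold on $\ell$ for all the configurations involved, and $\ell\cap(K\cup\partial\Omega\cup\partial S)$ is finite.
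2. The conclusion of Lemma 3 holds, and the pointwise convergence in (4) holds a.e. on $\ell$.
3. $|(a_k^V-a_k^{V'})\cdot\xi|\to\infty$ on $\ell$ whenever $V\not\sim V'$.
4. $(u^+-u^-)\cdot\xi\ne0$ on $\ell\cap J_u$.

Fix such a line and put $\mathcal E_k(\ell)=\int_\ell|e(u_k)|^2\,d\mathcal H^1$.

**Claim.** *Let $x\in\ell$ belong to $K\cap\Omega$ or to $\Sigma$. Let $I=[p,q]\subset\ell$ be a segment centred at $x$ that meets $K\cup\partial\Omega\cup\partial S$ only at $x$. Along any subsequence on which $\mathcal E_k(\ell)$ is bounded,*
$$\sum_{z\in I}\theta_k(z)\ge\theta(x)\qquad\text{for large }k.\tag{5}$$

Put $n_k=\sum_{z\in I\cap\Omega}\theta_k(z)$. This nonnegative integer is positive exactly when $K_k$ meets $I\cap\Omega$. Along $I\cap\Omega$, the function $\chi_{U_k}$ switches value exactly at the points of weight $1$. Therefore:

> $n_k$ is odd if and only if $\chi_{U_k}$ has different values at the two ends of $I\cap\Omega$.

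For large $k$, (3) gives $\chi_{U_k}=\chi_U$ near $p$ and $q$. If $x\in K$, then $K_k$ also meets $I$ for large $k$, by Lemma 3.

Suppose $x\in K\cap\Omega$. Then $n_k>0$, and $n_k$ has the same parity as $\theta(x)\in\{1,2\}$. This gives (5).

Suppose $x\in\Sigma$, with $[p,x)\subset S$ and $(x,q]\subset\Omega$. The sum in (5) is $\theta_k(x)+n_k$. If $x\notin K$, then $\theta_k(x)=0=\theta(x)$ for large $k$, and (5) holds. If $x\in K$, parity gives the following lower bounds for $\theta_k(x)+n_k$.

| State of $x$ at stage $k$ | Limit wet, so $q\notin U_k$ | Limit bonded or detached, so $q\in U_k$ |
|---|---|---|
| bare | $0+2$ | $0+1$ |
| wet | $1+b$ | $(1+b)+1$ |
| detached | $1+1$ | $1$ |
| bonded | $b+1$ | $b+2$ if $n_k>0$; $\ b$ if $n_k=0$ |

The entry $0+2$ uses that $K_k$ meets $I$, necessarily in $(x,q]$.

Every bound in the middle column is at least $1+b$. Every bound in the last column is at least $1\ge b$, except the final value $b$. So (5) can fail only if $x$ is detached in the limit while, for infinitely many $k$, it is bonded and $n_k=0$.

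For such $k$, the function $u_k\cdot\xi$ is $H^1$ on both halves of $I$ and has no jump at $x$. Hence, with $C$ independent of $k$,
$$|(u_k(z)-u_k(z'))\cdot\xi|\le C|z-z'|^{1/2}\qquad\text{for a.e. }z\in(x,q],\ z'\in[p,x).\tag{6}$$
Let $V\supset(x,q]$ and $V'\supset[p,x)$ be the corresponding components of $U\cup S$. By (4) and (6), the constants $(a_k^V-a_k^{V'})\cdot\xi$ on $\ell$ are bounded along these $k$. Property 3 forces $V\sim V'$, so $a_k^V=a_k^{V'}$.

Subtracting this common rigid motion does not change the left side of (6). So (6) passes to the limit $u$. Letting $z,z'\to x$ gives $(u^+-u^-)(x)\cdot\xi=0$, contrary to property 4. This proves the Claim.

**Step 4: integration.** Recall that $\vartheta_k=\theta_k+\chi_\Sigma\ge0$. Let $f\ge0$ be continuous on $\overline\Omega$ and let $\eta>0$. For almost every $\ell$,
$$\sum_{x\in\ell}f\vartheta\le\liminf_k\Big(\sum_{x\in\ell}f\vartheta_k+\eta\,\mathcal E_k(\ell)\Big).$$
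Indeed, if the right side is finite, take a subsequence realizing it. Apply (5) on disjoint short segments around the finitely many points where $\vartheta>0$, and let their lengths tend to zero.

Now integrate over $\ell$, use Fatou's lemma and (1), and let $\eta\to0$. Since $\int\mathcal E_k(\ell)\,d\ell$ is bounded, every good $\xi$ satisfies
$$\int f\vartheta\,|\nu\cdot\xi|\,d\mathcal H^1\le\liminf_k\int f\vartheta_k\,|\nu\cdot\xi|\,d\mathcal H^1.\tag{7}$$

We may assume that the positive measures $\vartheta_k\varphi(x,\nu)\mathcal H^1$ converge weakly* on $\overline\Omega$ to a measure $\mu$. Put
$$c_\xi(x)=\min\{\varphi(x,\zeta):\zeta\cdot\xi=1\}.$$
This is the reciprocal of the dual norm of $\xi$, and it is continuous in $(x,\xi)$. By duality,
$$\varphi(x,\zeta)=\sup_\xi c_\xi(x)\,|\zeta\cdot\xi|,$$
where $\xi$ runs over a countable dense set of good directions.

Applying (7) to $fc_\xi$ gives $\mu\ge\vartheta\,c_\xi|\nu\cdot\xi|\,\mathcal H^1$ for each of these $\xi$. Taking the supremum of the densities gives $\mu\ge\vartheta\,\varphi(x,\nu)\mathcal H^1$. Compare total masses and subtract $\int_\Sigma\varphi$. By (2),
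$$\mathcal S(U,K,u)\le\liminf_k\mathcal S(U_k,K_k,u_k).\qquad∎$$

## 4. Approximation

We first dispose of small errors in the volume.

**Lemma 5.** *Let $0<\mathtt v<|\Omega|$ and $\varepsilon>0$. There is $\delta>0$ such that every configuration with $\big||U|-\mathtt v\big|\le\delta$ can be changed into one of volume $\mathtt v$, adding at most $\varepsilon$ to the energy and at most one component to $K$.*

*Proof.* Put $c=\frac13\min(\mathtt v,|\Omega|-\mathtt v)$. Take a square grid of side $r\le\varepsilon/(8c_2)$ whose $n$ closed squares contained in $\Omega$ cover all of $\Omega$ but area $c$. Put $\delta=c/n$.

Each of $U$ and $\Omega\setminus U$ has area at least $2c$, and so has area at least $\delta$ in one of these squares. If $|U|\ne\mathtt v$, continuity gives an open square $R\Subset\Omega$ of side at most $r$ such that $U\setminus\overline R$ or $(U\setminus\overline R)\cup R$ has area $\mathtt v$. Take this set as the new crystal, with displacement $u_0$ in $R$ in the second case. Replace $K$ by $(K\setminus R)\cup\partial R$.

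The energy increases by at most $8c_2r$. What remains of each component of $K$ that meets $\overline R$ is joined to $\partial R$, so at most one component is added. ∎

**Proposition 6.** *For every $(U,K,u)\in\mathcal C$ and every $\eta>0$ there is a configuration in $\bigcup_m\mathcal C_m$ with the same volume and with energy at most $\mathcal F(U,K,u)+\eta$.*

We keep finitely many curves that carry most of $K$ and triangulate their complement. Triangles whose edges meet $K$ are cut out along their edges, and on the others we interpolate. Each small triangle is about as far from the retained curves as it is large, so it can be tied to them cheaply.

*Proof.* If $U=\emptyset$, replace $K$ by $\emptyset$. Otherwise fix $\varepsilon>0$ and Borel representatives of $u$ and $e(u)$, both zero outside $U\cup S$. Below, $C$ denotes absolute constants.

**Step 1: the mesh.** There is a finite union $\Gamma\subset\Omega$ of compact Lipschitz curves with
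$$\mathcal H^1\big(\Gamma\,\triangle\,(K\cap\Omega)\big)<\varepsilon.$$
Indeed, by rectifiability, $K\cap\Omega$ contains finitely many Lipschitz images of compact subsets of $\mathbb R$ that exhaust it up to length $\varepsilon/2$. Enlarge those subsets slightly to finite unions of intervals.

Put $G=\Gamma\cup\partial\Omega$, $D=\Omega\setminus\Gamma$ and $d=\operatorname{dist}(\cdot,\mathbb R^2\setminus D)$. Then $G$ has finitely many components and $\mathcal H^1(K\cap D)<\varepsilon$.

Let $h=2^{-j}\le1$ and $y\in[0,1]^2$. Among the closed dyadic squares translated by $y$, consider those whose side $s$ satisfies $s\le h$ and on which $d\ge4s$. The maximal ones form a locally finite tiling of $D$.

If a tile has side $s<h$, its parent contains a point where $d<8s$. So a tile of side $s$ lies in
$$D_s=\{4s\le d<11s\}\quad(s<h),\qquad D_h=\{d\ge4h\}.$$
Each point lies in at most three of the sets $D_s$. The sides of touching tiles differ by a factor of at most $2$.

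Join the centre of each tile to all corners of tiles on its boundary. This triangulates $D$ by closed right isosceles triangles. Write $s_T$ for the side of the tile containing $T$, so that $\operatorname{diam}T\le s_T$. Call $T$

* *bad* if $\partial T$ meets $K$;
* *full* if $\partial T\subset U$;
* *empty* if $\partial T\cap(U\cup K)=\emptyset$.

Since $\partial U\subset K$, exactly one of these holds.

**Step 2: averaging.** Let $\mathbb E$ denote the average over $y$. For Borel $f\ge0$ and open $O\subset\mathbb R^2$, we claim that
$$\mathbb E\sum_T\Big(s_T^2\sum_{p\text{ vertex of }T}f(p)+s_T\int_{\partial T}f\,d\mathcal H^1\Big)\le C\int_Df\,dx,\tag{8}$$
$$\mathbb E\sum_{T\text{ bad},\ T\subset O}s_T\le C\,\mathcal H^1(K\cap D\cap O).\tag{9}$$

Each edge of a triangle with $s_T=s$ lies in $D_s$ and has the form $[p,p+sz]$. Here $p\in y+\frac s2\mathbb Z^2$, and $z$ belongs to a fixed finite set of vectors of length at most $1$. For every $g\ge0$,
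$$\mathbb E\sum_{p\in y+\frac s2\mathbb Z^2}s^2g(p)=4\int g\,dx.$$

For (8), take $g=f\chi_{D_s}$, and then $g(p)=\int_0^1(f\chi_{D_s})(p+tsz)\,dt$. For (9), let $g(p)=1$ if $[p,p+sz]$ meets $K\cap D_s\cap O$, and $g(p)=0$ otherwise. Slicing parallel to $z$ and using (1) gives $\int g\le s\,\mathcal H^1(K\cap D_s\cap O)$. Summing over $z$ and $s$ proves both estimates.

Given a Borel field $E\in L^2(\Omega)$ of symmetric matrices, define $\Pi E$ on each $T$ as the constant symmetric matrix such that
$$(\Pi E)\tau\cdot\tau=\text{the mean of }E\tau\cdot\tau\text{ on the edge}$$
for each of the three edges, where $\tau$ is the unit tangent of the edge. Three distinct directions determine a symmetric matrix, so $|\Pi E|^2\le Cs_T^{-1}\int_{\partial T}|E|^2$ on $T$. By (8),
$$\mathbb E\|\Pi E\|_{L^2(\Omega)}^2\le C\|E\|^2_{L^2(\Omega)}.$$
If $E$ is uniformly continuous, then $\Pi E\to E$ uniformly in $x$ and $y$ as $h\to0$. By linearity and density,
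$$\delta_h:=\mathbb E\|\Pi e(u)-e(u)\|^2_{L^2(\Omega)}\to0\qquad\text{as }h\to0.\tag{10}$$

**Step 3: the new configuration.** For each bad $T$ with $s_T<h$, draw a segment from a vertex of $T$ to a nearest point of $\mathbb R^2\setminus D$. It lies in $\overline\Omega$, ends on $G$ and has length less than $11s_T$. Let $G'$ be the union of $G$, these segments, and the boundaries of all bad triangles.

The added pieces accumulate only on $G$, so $G'$ is compact. All but finitely many of them are joined to $G$, so $G'$ has finitely many components. By (9),
$$\mathbb E\,\mathcal H^1(G'\setminus G)\le C\varepsilon.\tag{11}$$

Let $U'$ be the union of the full and the bad triangles, with $G'$ removed. Define $u'$ on $U'\cup S$ by
$$u'=\begin{cases}\text{the affine interpolant of the vertex values of }u&\text{in full triangles},\\ u_0&\text{in bad triangles},\\ u&\text{in }S.\end{cases}$$
If a point of $\Omega\setminus G'$ lies on an edge, the triangles containing it are all full or all empty. Hence $U'$ is open, $\partial U'\subset G'$, and $u'\in H^1_{\rm loc}(U'\cup S)$.

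For almost every $y$, the fundamental theorem of calculus applies to $u\cdot\tau$ on every edge contained in $U$. Thus
$$e(u')=\Pi e(u)\quad\text{in full triangles}.\tag{12}$$
So $(U',G',u')$ is a configuration for almost every $y$.

We discard most of $G'\setminus\partial U'$. Lemma 2, applied to $G'$ with $X=\partial U'$ and small $r$, gives a compact set $K'$ with finitely many components such that
$$\partial U'\subset K'\subset G',\qquad\mathcal H^1(K'\setminus\partial U')<\varepsilon.$$
Our competitor is $(U',K',u')\in\bigcup_m\mathcal C_m$.

Each $z\in U'$ lies in a triangle that meets $U\cup K$ and has diameter at most $d(z)/4$. Letting $z$ tend to $\partial\Omega$, we obtain
$$\partial U'\cap\partial\Omega\subset K.\tag{13}$$

**Step 4: the traces on $G$ are unchanged.** Put $\omega=(\chi_U,u)$ and $\omega'=(\chi_{U'},u')$, with $u'$ extended by zero. We show that, for almost every $y$,
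$$\omega'^{\,\pm}=\omega^\pm\qquad\mathcal H^1\text{-a.e. on }G.\tag{14}$$

At $\mathcal H^1$-a.e. $x\in G$, the trace $\alpha=\omega^+(x)$ exists and
$$\mathcal H^1(K\cap D\cap B(x,r))=o(r).$$
The second statement holds because a Borel set of finite length has density zero at $\mathcal H^1$-a.e. point outside it [AFP, §2.9]. Fix such an $x$ and put
$$f=\min(|\omega-\alpha|,1),\qquad f'=\min(|\omega'-\alpha|,1),$$
$$P_r=B(x+r\nu,r/2),\qquad O_r=B(x+r\nu,r).$$
The disc $O_r$ lies in the $+$ half of $B(x,2r)$. Since $d(x)=0$, a triangle meeting $P_r$ has $s_T\le3r/8$ and so lies in $O_r$.

On a full or empty triangle, $\omega'$ is a.e. a convex combination of the vertex values of $\omega$. There $f'\le\sum_pf(p)$, the sum running over the vertices. A bad triangle meeting $P_r$ has area at most $rs_T$. Outside $D$ we have $f'=f$ a.e. Hence (8), applied to $f\chi_{O_r}$, and (9) give
$$\mathbb E\int_{P_r}f'\le C\int_{O_r}f+Cr\,\mathcal H^1(K\cap D\cap O_r)=o(r^2).$$

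By Fatou's lemma and Fubini's theorem, for almost every $y$,
$$\liminf_{n\to\infty}n^2\int_{P_{1/n}}f'=0\qquad\text{for }\mathcal H^1\text{-a.e. }x\in G.$$
The trace $\omega'^{\,+}(x)$ exists for almost every $x$, and then this limit equals $\frac\pi4\min(|\omega'^{\,+}(x)-\alpha|,1)$. So $\omega'^{\,+}=\omega^+$. Replacing $\nu$ by $-\nu$ completes the proof of (14).

**Step 5: energy and volume.** For each $h$, use (10), (11) and Markov's inequality to choose $y$ such that (12) and (14) hold and
$$\mathcal H^1(G'\setminus G)\le C\varepsilon,\qquad\|\Pi e(u)-e(u)\|^2_{L^2(\Omega)}\le3\delta_h.$$

*Surface energy.* Put $Z=K\cap K'\cap G$. By (14), $\theta'=\theta$ a.e. on $Z$.

The weight $\theta$ can be negative only at bonded points. By (14), almost all of these lie in $\partial U'$, and hence in $Z$. Therefore $\int_Z\theta'\varphi\le\mathcal S(U,K,u)$.

By (13),
$$K'\setminus Z\subset(K'\setminus\partial U')\cup(G'\setminus G)\cup(\Gamma\setminus K),$$
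and this set has length at most $C\varepsilon$. Since $\theta'\le2$,
$$\mathcal S(U',K',u')\le\mathcal S(U,K,u)+Cc_2\varepsilon.$$

*Elastic energy.* Let $U''$ be the union of the full triangles. Up to null sets, $U$, $U'$ and $U''$ agree outside the closed $h$-neighbourhood of $K$. The area of that neighbourhood tends to $|K|=0$. Hence, as $h\to0$, we have $|U'|\to|U|$ and
$$\chi_{U''}(\Pi e(u)-E_0)\to\chi_U(e(u)-E_0)\quad\text{in }L^2(\Omega).$$
Bad triangles carry no elastic energy, and $u'=u$ in $S$. By (12), $\mathcal W(U',u')\to\mathcal W(U,u)$.

*Volume.* If $|U|=|\Omega|$, the open null set $\Omega\setminus(U\cup K)$ is empty. Then no triangle is empty, and $|U'|=|\Omega|$. If $|U|<|\Omega|$, then for small $h$ Lemma 5 restores the volume at cost $\varepsilon$.

Choosing first $\varepsilon$ and then $h$ small proves the proposition. ∎

**Proof of Theorem 1(b) and (c).** Since $\mathcal C_m\subset\mathcal C_{m+1}\subset\mathcal C$, both limits in (b) exist and are at least the corresponding infima. Proposition 6 gives the reverse inequalities.

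For (c), put $i=\inf_{\mathcal C,\,|A|=\mathtt v}\mathcal F$. Clearly $\inf_{\mathcal C}\mathcal F^\lambda\le i$. Since $\mathcal F$ is bounded below, the configurations with $\mathcal F^\lambda\le i+1$ satisfy $\big||A|-\mathtt v\big|=O(1/\lambda)$ uniformly. Given $\varepsilon>0$, for large $\lambda$ Lemma 5 shows that each of them satisfies $i\le\mathcal F+\varepsilon\le\mathcal F^\lambda+\varepsilon$. ∎

## 5. The penalization need not be exact

This section is not used in the proof of Theorem 1. It shows that the additional assertion of [KP1, Theorem 2.6] fails under (H1)–(H3), even if the threshold for $\lambda$ may depend on $\mathtt v$. The mechanism is known from isoperimetric problems with rough densities [CP]: a small change of volume need not have a linear cost.

Take $\Omega=(-1,1)\times(0,1)$, $S=\emptyset$, $u_0=0$, $\mathtt v=1$, and
$$\varphi(x,\nu)=g(x_1)|\nu_1|+4|\nu_2|,\qquad g(t)=\begin{cases}1+\frac14|t|^{1/2},&t\le0,\\[2pt] 1-\frac14t^{2/3},&t\ge0.\end{cases}$$
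Then $\frac34\le g\le\frac54$, and (H1) holds.

**Proposition 7.** *In this example, $\inf_{\mathcal C}\mathcal F^\lambda<1=\inf_{\mathcal C,\,|A|=1}\mathcal F$ for every $\lambda>0$.*

*Proof.* For $0\le t<1$, the set $A=(-1,t)\times(0,1)$ with $u=0$ has $\mathcal F^\lambda=1-\frac14t^{2/3}+\lambda t$. This equals $1$ at $t=0$ and is less than $1$ for small $t>0$. It remains to show that $|A|=1$ implies $\mathcal F\ge1$.

Put $\rho=\int_{\Omega\cap\partial^*A}|\nu_2|\,d\mathcal H^1$. Since $\mathcal F\ge4\rho$, we may assume $\rho<\frac14$. By (1) for vertical lines, the horizontal sections of $A$ satisfy $|A_y\triangle A_{y'}|\le\rho$ for a.e. $y,y'$. The function $s(y)=|A_y|-1$ has mean zero, so $|s|\le\rho$ a.e.

Thus almost every horizontal line through $\Omega$ meets $\Omega\cap\partial^*A$. If it does so exactly once, then $A_y$ is $(-1,s(y))$ or $(-s(y),1)$ up to a null set. Only one of these two types occurs, because sections of different types differ in measure by at least $\frac32$. If the line meets $\Omega\cap\partial^*A$ twice or more, the values of $g$ at the crossings add up to at least $\frac32\ge\max g$. So (1) gives, for a fixed sign $\sigma$,
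$$\mathcal F\ge4\rho+\int_0^1g(\sigma s(y))\,dy.$$

If $\rho=0$, the right side is $1$. If $\rho>0$, then
$$g(t)\ge1-\tfrac14\big(t\rho^{-1/2}+\rho\big)\qquad\text{for }|t|\le\rho.$$
For $t\le0$ this follows from $|t|^{1/2}\ge|t|\rho^{-1/2}$. For $t>0$ it follows from $t^{2/3}=(t\rho^{-1/2})^{2/3}\rho^{1/3}\le t\rho^{-1/2}+\rho$. Since $s$ has mean zero, $\mathcal F\ge1+4\rho-\rho/4\ge1$. ∎

## References

[AFP] L. Ambrosio, N. Fusco, D. Pallara, *Functions of Bounded Variation and Free Discontinuity Problems*, Oxford University Press, 2000.

[BCD] G. Bellettini, A. Coscia, G. Dal Maso, Compactness and lower semicontinuity properties in $SBD(\Omega)$, *Math. Z.* 228 (1998).

[BCS] A. Braides, A. Chambolle, M. Solci, A relaxation result for energies defined on pairs set-function and applications, *ESAIM Control Optim. Calc. Var.* 13 (2007).

[C] A. Chambolle, An approximation result for special functions with bounded deformation, *J. Math. Pures Appl.* 83 (2004).

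[CC1] A. Chambolle, V. Crismale, A density result in $GSBD^p$ with applications to the approximation of brittle fracture energies, *Arch. Ration. Mech. Anal.* 232 (2019).

[CC2] A. Chambolle, V. Crismale, Compactness and lower semicontinuity in $GSBD$, *J. Eur. Math. Soc.* 23 (2021).

[CC3] A. Chambolle, V. Crismale, Equilibrium configurations for nonhomogeneous linearly elastic materials with surface discontinuities, *Ann. Sc. Norm. Super. Pisa Cl. Sci.* 24 (2023).

[CCI] A. Chambolle, S. Conti, F. Iurlano, Approximation of functions with small jump sets and existence of strong minimizers of Griffith's energy, *J. Math. Pures Appl.* 128 (2019).

[CF] V. Crismale, M. Friedrich, Equilibrium configurations for epitaxially strained films and material voids in three-dimensional linear elasticity, *Arch. Ration. Mech. Anal.* 237 (2020); arXiv:1910.03845.

[CFI] S. Conti, M. Focardi, F. Iurlano, Integral representation for functionals defined on $SBD^p$ in dimension two, *Arch. Ration. Mech. Anal.* 223 (2017).

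[CP] E. Cinti, A. Pratelli, The $\varepsilon-\varepsilon^\beta$ property, the boundedness of isoperimetric sets in $\mathbb R^N$ with density, and some applications, *J. Reine Angew. Math.* 728 (2017).

[DM] G. Dal Maso, Generalised functions of bounded deformation, *J. Eur. Math. Soc.* 15 (2013), 1943–1997.

[F] K. J. Falconer, *The Geometry of Fractal Sets*, Cambridge University Press, 1985.

[FFLM1] I. Fonseca, N. Fusco, G. Leoni, M. Morini, Equilibrium configurations of epitaxially strained crystalline films: existence and regularity results, *Arch. Ration. Mech. Anal.* 186 (2007).

[FFLM2] I. Fonseca, N. Fusco, G. Leoni, V. Millot, Material voids in elastic solids with anisotropic surface energies, *J. Math. Pures Appl.* 96 (2011).

[FLS] M. Friedrich, C. Labourie, K. Stinson, Strong existence for free discontinuity problems in linear elasticity, arXiv:2402.09396.

[KP1] Sh. Yu. Kholmatov, P. Piovano, A unified model for stress-driven rearrangement instabilities, *Arch. Ration. Mech. Anal.* 238 (2020), 415–488. Statements are quoted from arXiv:1902.06535.

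[KP2] Sh. Yu. Kholmatov, P. Piovano, Existence of minimizers for the SDRI model in 2d: wetting and dewetting regime with mismatch strain, *Adv. Calc. Var.* (2024); arXiv:2006.06096.

[KP3] Sh. Yu. Kholmatov, P. Piovano, Existence of minimizers for the SDRI model in $\mathbb R^n$: wetting and dewetting regimes with mismatch strain, arXiv:2305.10304.
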